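\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathsf{c}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\pa}{\mathit{pa}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}
\title{On the smallest LP relaxations of the\\ characteristic imset polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian network structures over $n$ variables are encoded by zero-one vectors called {\em characteristic imsets}. Studen\'{y} and Haws \cite{SH11} described these vectors as the integer solutions of a system of doubly exponentially many linear inequalities, and asked for a smaller system. We show that fewer than $n^{4}2^{n}/3$ of their inequalities suffice, and we list them. We then prove that this is optimal up to a constant factor among all systems of linear inequalities, with arbitrary real coefficients. Thus the least number of inequalities in an LP relaxation of the characteristic (or standard) imset polytope is $\Theta(n^{4}2^{n})$.
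\end{abstract}

\section{Introduction}

A {\em Bayesian network\/} (BN) is a statistical model described by an acyclic directed graph whose nodes are random variables. Several graphs may describe one model, and score-based learning looks for the model, or BN {\em structure}, that fits the data best. The {\em characteristic imset\/} of Studen\'{y}, Hemmecke and Lindner \cite{SHL10,HLS10} represents each structure over $n$ variables by exactly one zero-one vector of length $2^{n}-n-1$. The usual scores are affine functions of this vector. Learning therefore becomes an integer program as soon as one has an {\em LP relaxation\/} of the characteristic imset polytope, that is, a polyhedron whose lattice points are precisely the characteristic imsets.

Studen\'{y} and Haws \cite{SH11} found such a relaxation by projecting the graph-based formulation of Jaakkola et al.\ \cite{Jaa10}, and thereby proved a conjecture of Studen\'{y} and Vomlel \cite{SV11}. Their system has a {\em cluster inequality\/} for each set of at least two variables and a {\em specific inequality\/} for each non-empty antichain of non-empty sets. Its size is thus at least $2^{\binom{n}{\lfloor n/2\rfloor}}$. They concluded by proposing the search for a relaxation with fewer inequalities.

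The smaller formulations obtained afterwards by Lindner \cite{Lin12} and by Studen\'{y} and Haws \cite{SH14} use additional variables which encode a graph. Facets of the polytope were studied by Cussens, Haws and Studen\'{y} \cite{CHS17}. Complete descriptions are known for the subpolytopes given by a fixed ordering \cite{XY15} or by a fixed tree of adjacencies \cite{HJS24}, and large families of facets are known for graphs with at most two parents per node \cite{CHP26}. We know of no earlier LP relaxation of the whole polytope, without additional variables, that has $2^{O(n)}$ inequalities.

In this paper we determine the order of the least possible number of inequalities: it is $n^{4}2^{n}$. First, we select fewer than $n^{4}2^{n}/3$ inequalities from the system of \cite{SH11} and prove that they already form an LP relaxation (Theorem~\ref{thm.upper}). The proof is graphical and does not use the result of \cite{SH11}. Its core is that, in a minimal counterexample, all immoralities would have their parents among four nodes. Second, we prove that every LP relaxation has $\Omega(n^{4}2^{n})$ inequalities (Theorem~\ref{thm.lower}). For this we use an averaged form of the hiding set method of Kaibel and Weltge \cite{KW15}, which goes back to Jeroslow \cite{Jer75}.

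\section{Notation and terminology}

Let $N$ be a set of $n\geq 2$ variables. We abbreviate $X\cup\{i\}$ to $X+i$ and $X\setminus\{i\}$ to $X-i$, and use $\subset$ for strict inclusion. The symbol $\delta(\star)$ is $1$ if the statement $\star$ holds and $0$ otherwise. Our vectors $\cc$ have components $\cc(T)$ for $T\subseteq N$, $|T|\geq 2$, and $\delta_{T}$ is the unit vector of $T$. By convention, $\cc(\{i\})=1$ for $i\in N$.

Let $G$ be an acyclic directed graph over $X\subseteq N$, with parent sets $\pa_{G}(i)$ and induced subgraphs $G_{T}$. A {\em source\/} is a node without parents. An {\em immorality\/} is an induced subgraph $x\to m\leftarrow x'$. The {\em characteristic imset\/} of $G$ is given by $\cc_{G}(T)=1$ if $T-i\subseteq\pa_{G}(i)$ for some $i\in T$, and $\cc_{G}(T)=0$ otherwise. At most one $i\in T$ has this property, so
\begin{equation}
\cc_{G}(T)=\sum_{i\in X}\big[\,\delta(T\subseteq\pa_{G}(i)+i)-\delta(T\subseteq\pa_{G}(i))\,\big]
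\quad\mbox{for }\emptyset\neq T\subseteq X.
\label{eq.char}
\end{equation}
The value $\cc_{G}(T)$ depends on $G_{T}$ only. We use the known fact that two acyclic directed graphs with the same nodes, adjacencies and immoralities have the same characteristic imset \cite{VP90,HLS10}.

A system of linear inequalities is an {\em LP relaxation\/} if its integer solutions are exactly the vectors $\cc_{G}$ for acyclic directed graphs $G$ over $N$. Let $\rc(n)$ be the least number of inequalities in an LP relaxation. This is the {\em relaxation complexity\/} in the sense of \cite{KW15}.

\section{Inequalities for characteristic imsets}

\subsection{Specific and cluster inequalities}

For $B\subseteq N$, let $[B]$ be the set function $T\mapsto\delta(B\subseteq T)$; note that $[B]\cdot[B']=[B\cup B']$. Every set function $\varphi$ with $\varphi(\emptyset)=0$ has a unique expansion $\varphi=\sum_{B\neq\emptyset}\kappa(B)\,[B]$, and we put $\langle\varphi,\cc\rangle=\sum_{B\neq\emptyset}\kappa(B)\,\cc(B)$. If $G$ is over $X$ and $\varphi(T)$ depends on $T\cap X$ only, then (\ref{eq.char}) gives
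\begin{equation}
\langle\varphi,\cc_{G}\rangle=\sum_{i\in X}\big[\,\varphi(\pa_{G}(i)+i)-\varphi(\pa_{G}(i))\,\big].
\label{eq.pair}
\end{equation}
Let $\calA$ be a non-empty class of non-empty sets closed under supersets, with indicator $1_{\calA}$. Its {\em specific inequality\/} \cite{SV11,SH11} is $\langle 1_{\calA},\cc\rangle\geq 0$. By (\ref{eq.pair}) it holds for all characteristic imsets.

For $Q\subseteq N$ and $r\geq 1$, put $\pi_{r}^{Q}(T)=\delta(|T\cap Q|\geq r)$. For $B\subseteq N$, define
\begin{equation}
\mu_{r}(B|Q)=\langle\pi_{r}^{Q}\cdot[B],\cc\rangle
=\sum_{J\subseteq Q,\,|J|\geq r}(-1)^{|J|-r}\binom{|J|-1}{r-1}\,\cc(B\cup J),
\label{eq.mu}
\end{equation}
where the second equality is the inclusion-exclusion formula. We write $\mu$ for $\mu_{1}$. For $v\notin Q$, (\ref{eq.mu}) yields
\begin{equation}
\mu(B|Q+v)=\mu(B|Q)+\cc(B+v)-\mu(B+v|Q).
\label{eq.recur}
\end{equation}

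\begin{lemma}\label{lem.count}
Let $\cc=\cc_{G}$, where $G$ is over $X\supseteq B\cup Q$.
\begin{itemize}
\item[(a)] $\mu_{r}(\emptyset|Q)$ is the number of nodes of $Q$ with exactly $r-1$ parents in $Q$.
\item[(b)] If $|B|\geq 2$, $B\cap Q=\emptyset$ and $\cc(B)=0$, then $\mu(B|Q)$ is the number of sources $i$ of $G_{Q}$ with $B\subseteq\pa_{G}(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (\ref{eq.pair}). In (b), a node $i\in B$ could contribute only if $B-i\subseteq\pa_{G}(i)$, which $\cc(B)=0$ excludes.
\end{proof}

In particular, $\mu(\emptyset|Q)\geq 1$ holds for all characteristic imsets when $Q\neq\emptyset$. This is the {\em cluster inequality\/} of \cite{Jaa10} in the form derived in \cite{SH11}.

\subsection{The reduced system}

The {\em reduced system\/} consists of four families of inequalities:
\begin{itemize}
\item for $Q\subseteq N$ with $|Q|\geq 2$,
\begin{equation}
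\mu(\emptyset|Q)\geq 1;\tag{R1}\label{R1}
\end{equation}
\item for $Q\subseteq N$ and $2\leq r\leq|Q|$,
\begin{equation}
\mu_{r}(\emptyset|Q)\geq 0;\tag{R2}\label{R2}
\end{equation}
\item for $Q\subseteq N$, $r\in\{1,2\}$ and distinct two-element sets $e,f\subseteq N$,
\begin{equation}
\begin{split}
&\mu_{r}(e|Q)+\mu_{r}(f|Q)-\mu_{r}(e\cup f|Q)\\
&\qquad\leq\mu_{r}(\emptyset|Q)+\cc(e)+\cc(f)-\cc(e\cup f);
\end{split}\tag{R3}\label{R3}
\end{equation}
\item for $g\subset K\subseteq N$ with $|g|=2$, $|K|\leq 4$, and $Q\subseteq N\setminus K$,
\begin{equation}
\mu(K|Q)\leq\mu(g|Q)+\cc(K).\tag{R4}\label{R4}
\end{equation}
\end{itemize}

\begin{lemma}\label{lem.size}
The reduced system consists of cluster and specific inequalities, and it has fewer than $n^{4}2^{n}/3$ members.
\end{lemma}

\begin{proof}
The inequalities (\ref{R2}), (\ref{R3}) and (\ref{R4}) say $\langle\varphi,\cc\rangle\geq 0$ for $\varphi$ equal to
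$$
\pi_{r}^{Q},\qquad 1-(1-\pi_{r}^{Q})(1-[e])(1-[f]),\qquad 1-(1-\pi_{1}^{Q}[g])(1-[K]),
$$
respectively. Each of these is the indicator of a non-empty class of non-empty sets closed under supersets. The first two families have at most $n2^{n-1}$ members together and the third has at most $\binom{n}{2}^{2}2^{n}$; the sum is at most $n^{4}2^{n}/4$. The fourth has at most $\binom{n}{2}\big[(n-2)2^{n-3}+\binom{n-2}{2}2^{n-4}\big]\leq n^{4}2^{n}/64$ members.
\end{proof}

\begin{example}\label{exa.small}
For $|Q|=2$, (\ref{R1}) and (\ref{R2}) say $0\leq\cc(Q)\leq 1$. For $|Q|=3$, let $\tau$ be the sum of $\cc$ over the three pairs in $Q$. Then they say
$$
\max\{0,\tau-2\}\leq\cc(Q)\leq\tau/2 .
$$
An integer solution thus has $\cc(Q)=0$ if $\tau\leq 1$ and $\cc(Q)=1$ if $\tau=3$. If $\tau=2$, both values are allowed; they belong to a directed path and to an immorality. Hence the reduced system is an LP relaxation for $n\leq 3$.
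\end{example}

\section{Minimal non-realizable sets}\label{sec.minimal}

Fix an integer solution $\cc$ of the reduced system. A {\em model\/} of $X\subseteq N$ is an acyclic directed graph $G$ over $X$ with $\cc_{G}(T)=\cc(T)$ for all $T\subseteq X$, $|T|\geq 2$. We wish to show that $N$ has a model. {\em Throughout this section we assume the contrary, and $S$ is an inclusion-minimal set without a model.} All nodes considered lie in $S$, and ``a model'' means a model of a proper subset of $S$.

By Example~\ref{exa.small}, $s=|S|\geq 4$. Put $\tau=\sum_{i\in S}\cc(S-i)$. Then (\ref{R2}) with $Q=S$ and $r=s,\,s-1$ gives
\begin{equation}
0\leq(s-1)\,\cc(S)\leq\tau\leq s.
\label{eq.top}
\end{equation}

\subsection{Traps}

Call $u$ and $v$ {\em adjacent\/} if $\cc(\{u,v\})=1$. Paths, neighbours and connectedness refer to this undirected graph on $S$. An induced path $u,v,w$ is called an {\em immorality\/} if $\cc(\{u,v,w\})=1$, and a {\em passage\/} otherwise. In a model containing these nodes, it is an immorality exactly when $u\to v\leftarrow w$.

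A {\em couple\/} is the set $e=\{x,x'\}$ of the two ends of an immorality. A common neighbour $m$ of $x$ and $x'$ is a {\em child\/} of $e$ if $x,m,x'$ is an immorality, and a {\em hub\/} of $e$ if it is a passage. A node is {\em free\/} if it lies in no couple. The definitions give two facts:
\begin{itemize}
\item[(F1)] In a model, a free parent of a node is adjacent to all its other parents.
\item[(F2)] Let $T\subset S$. If $\cc(T)=1$, then any two nodes of $T$ are adjacent or form a couple. If all nodes of $T$ are pairwise adjacent, then $\cc(T)=1$.
\end{itemize}

A non-empty set $X\subseteq S$ is a {\em trap\/} if each of its nodes is an end of an immorality within $X$ or the middle of a passage within $X$. Traps are the sets on which the elimination procedure of Dor and Tarsi \cite{DT92} stops. A {\em hole\/} is a chordless cycle of length at least four.

\begin{lemma}\label{lem.trap}
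The set $S$ is a trap, and it is the only one. Every hole contains an immorality, and hence two non-adjacent nodes that are not free.
\end{lemma}

\begin{proof}
In a model of a trap, an arrow would leave every node. So no proper subset of $S$ is a trap.

Suppose that some $z\in S$ is neither an end of an immorality nor the middle of a passage. Extend a model of $S-z$ to a graph $G$ over $S$ by drawing arrows to $z$ from all its neighbours. For $T\subset S$, the graph $G_{T}$ has the same adjacencies and immoralities as a model of $T$, so $\cc_{G}(T)=\cc(T)$. Consequently $\cc_{G}(S)\neq\cc(S)$.

If $\cc_{G}(S)=0$, then $z$ has a non-neighbour $y$, and $\cc_{G}$ vanishes on all sets containing $y$ and $z$. Thus $\tau\leq 2$ (as observed in \cite{HLS10}), and (\ref{eq.top}) gives $\cc(S)=0$, a contradiction. So $\cc_{G}(S)=1$ and, by (\ref{eq.top}), $\cc(S)=0$. In an ordering consistent with $G$, nodes with exactly $s-3$ parents are among the last three, and the last node $z$ is not one of them. Hence $\mu_{s-2}(\emptyset|S)$ is at most $2$ for $\cc_{G}$. The component for $S$ enters this expression with coefficient $\binom{s-1}{2}\geq 3$, so $\cc$ violates (\ref{R2}). This proves that $S$ is a trap.

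A hole without an immorality is a trap, so it equals $S$. Then $\cc$ vanishes on all subsets of $S$ of size at least three, by (F2) and (\ref{eq.top}). This gives $\mu(\emptyset|S)=s-s=0$, contrary to (\ref{R1}).
\end{proof}

\subsection{Routes through free nodes}

A {\em route\/} is a sequence $v_{0},\ldots,v_{r}$, $r\geq 1$, in which consecutive nodes are adjacent and any three consecutive nodes form a passage. In a model containing the route, $v_{0}\to v_{1}$ implies $v_{0}\to v_{1}\to\cdots\to v_{r}$; this is the first of Meek's rules \cite{Mee95}. A route goes {\em through\/} $Y$ if $r\geq 2$, its inner nodes lie in $Y$, and its ends do not. We shall often use that an induced path on three nodes with a free end is a passage.

Part (c) of the next lemma is a relative of Dirac's theorem on simplicial vertices \cite{Dir61}.

\begin{lemma}\label{lem.route}
\begin{itemize}
\item[(a)] A route whose inner nodes are free is an induced path.
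\item[(b)] Let a node $o$ lie outside an induced path and be adjacent to both its ends. Suppose that, among $o$ and the nodes of the path, those that are not free are pairwise adjacent. Then $o$ is adjacent to all nodes of the path.
\item[(c)] There is a route through every non-empty set of free nodes. In particular, a couple exists.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise choose $i,j$ with $j-i\geq 2$ least such that $v_{i}$ and $v_{j}$ are equal or adjacent. Then $v_{i},\ldots,v_{j}$ is a hole in which only the adjacent nodes $v_{i},v_{j}$ can fail to be free. This contradicts Lemma~\ref{lem.trap}.

(b) Otherwise $o$ and a segment of the path form a hole, which again contradicts Lemma~\ref{lem.trap}.

(c) Let $Y$ be a minimal counterexample. Any node of $Y$ is the middle of a passage, and at least one end of that passage is in $Y$. So some node $p$ has both a neighbour and a non-neighbour in $Y-p$. Choose such a $p$, outside $Y$ if possible. Let $Y'$ be the set of non-neighbours of $p$ in $Y-p$. As $\emptyset\neq Y'\subset Y$, there is a route $v,\ldots,v'$ through $Y'$. It is an induced path, and its ends differ from $p$. One end, say $v$, lies in $Y$, and so it is adjacent to $p$.

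If $v'$ were adjacent to $p$, we would have a hole in which only the adjacent nodes $p,v'$ can fail to be free. So $v'$ is not adjacent to $p$, and therefore $v'\notin Y$. It follows that $p\notin Y$, since otherwise $v'$ would have been preferred to $p$. Now $p,v,\ldots,v'$ is a route through $Y$, a contradiction. Finally, no route goes through $S$, so not all nodes are free.
\end{proof}

\begin{lemma}\label{lem.root}
Let $Y$ be a non-empty connected set of free nodes.
\begin{itemize}
\item[(a)] If a model $G$ contains $Y$, then $G_{Y}$ has a unique source, called the {\em root\/} of $Y$. Every node of $Y$ is reached from the root by a directed path within $Y$. In particular, $\mu(\emptyset|Y)=1$.
\item[(b)] Let $Y$ contain a child and no hub of a couple $e$, and let $Y\cup e\neq S$. In every model containing $Y\cup e$, the root of $Y$ is a child of $e$. In particular, $\mu(e|Y)=1$.
\item[(c)] If $g$ is the set of ends of a route through $Y$, and $Y\cup g\neq S$, then $\mu(g|Y)=0$.
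\end{itemize}
\end{lemma}

\begin{proof}
The values of $\mu$ follow from Lemma~\ref{lem.count}. In (a), a shortest path in $Y$ between two sources would contain an immorality. In (b), a parent in $Y$ of a child of $e$ is a common neighbour of $e$ by (F1), so it is a child of $e$ as well. In (c), $\cc(g)=0$ by Lemma~\ref{lem.route}(a). In a model of $Y\cup g$, some end of the route has a parent in $Y$, and this end cannot be a parent of the root.
\end{proof}

\subsection{Links between couples}

A {\em descent\/} from a couple $e$ is a route $x^{*},v_{0},\ldots,v_{k}$, $k\geq 0$, in which $x^{*}\in e$ and $v_{0}$ is a child of $e$. It is a directed path in every model that contains it together with $e$. There is a converse:
\begin{itemize}
\item[(F3)] Suppose a model containing $e$ has a directed path from a child of $e$ to a node $o$. Then there is a descent from $e$ to $o$ all of whose nodes, except the first, are distinct nodes of this path.
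\end{itemize}
To see this, take a shortest directed path $v_{0},\ldots,v_{k}=o$ that uses only these nodes and starts at a child of $e$. It is induced. If $k\geq 1$, then $v_{1}$ is not adjacent to some $x^{*}\in e$, since otherwise acyclicity would make it a child of $e$.

By Lemma~\ref{lem.route}(a), a descent from $e$ with free inner nodes is an induced path. Hence it ends neither in $e$ nor in a hub of $e$. We call such a descent a {\em link\/} if its last node is not free.

\begin{lemma}\label{lem.link}
There is a link from every couple.
\end{lemma}

\begin{proof}
Call a pair $(e,Y)$ {\em closed\/} if
\begin{itemize}
\item $e$ is a couple and $Y$ is a connected set of free nodes containing a child and no hub of $e$, and
\item no descent from $e$ with all inner nodes in $Y$ ends in a node outside $Y$ that has a neighbour in $Y$.
\end{itemize}
Suppose some couple has no link. Then its children are free. Among the free nodes that are not its hubs, take a connected component containing a child. Every neighbour of this component is a hub or is not free, so we obtain a closed pair. Now choose, among all closed pairs, a pair $(e,Y)$ with $|Y|$ least, and write $e=\{x,x'\}$.

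Let $o\notin Y\cup e$ have a neighbour in $Y$, and assume $(Y\cup e)+o\neq S$. In a model of this set, $o$ has no parent in $Y$, by Lemma~\ref{lem.root}(b), (F3) and closedness. So $o$ is a parent of all its neighbours in $Y$, and repeated use of (F1) shows that it is a parent of the root. By closedness, $o$ is not a child of $e$. Hence
\begin{equation}
\cc(e+o)=0\quad\mbox{and}\quad\mu(e+o|Y)=1.
\label{eq.inward}
\end{equation}
Take a route through $Y$, with ends $v$ and $v'$. There are three cases.

\smallskip
{\em Case 1: $v,v'\notin e$.} Put $K=e\cup\{v,v'\}$. We have $\mu(e|Y)=1$, and (\ref{eq.inward}) holds for $o=v$ and for $o=v'$. By (\ref{eq.recur}),
$$
\mu(e|Y+v)=0,\qquad \mu(e+v'|Y+v)=1+\cc(K)-\mu(K|Y).
$$
So (\ref{R4}) for $e\subset e+v'$ and $Q=Y+v$ gives $\mu(K|Y)\geq 1+\cc(K)$. But (\ref{R4}) for $\{v,v'\}\subset K$ and $Q=Y$, together with Lemma~\ref{lem.root}(c), gives $\mu(K|Y)\leq\cc(K)$.

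\smallskip
{\em Case 2: exactly one end lies in $e$, say $v=x$.} In a model of $(Y\cup e)+v'$, the node $x$ would be an ancestor of all of $Y$. The route would then be directed, and $v'$ would have a parent in $Y$, which was excluded above. Hence $S=(Y\cup e)+v'$.

Take a shortest path in $Y+v'$ from a child $m\in Y$ of $e$ to $v'$. If it had an inner node, its second node would not be a common neighbour of $e$, and the path would extend to a descent. So $m$ is adjacent to $v'$. The nodes $x$ and $v'$ are not adjacent, and by closedness $x,m,v'$ is not a passage. Thus $g=\{x,v'\}$ is a couple with child $m$. By Lemma~\ref{lem.root}(b) and (c), $Y$ contains a hub of $g$. Delete the hubs of $g$ from $Y$, and let $Y'$ be the component of $m$ in what remains.

Since $|Y'|<|Y|$, the pair $(g,Y')$ is not closed. A descent $x^{*},v_{0},\ldots,v_{k}$ from $g$ that shows this ends neither in $g$ nor in a hub of $g$, so $v_{k}=x'$. Also $k\geq 1$, because $x'$ is not adjacent to $x$. In a model of $Y\cup e$, both $x$ and $x'$ are ancestors of all of $Y$. Therefore
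$$
x'\to v_{k-1}\to\cdots\to v_{0}\leftarrow x .
$$
As $x^{*},v_{0},v_{1}$ is a passage, this forces $x^{*}=v'$. Moreover, (F1) shows successively that $x$ is a parent of $v_{1},\ldots,v_{k-1}$, so $v_{k-1}$ is a child of $e$. The reversed route is therefore a descent from $e$ to $v'$, contrary to the closedness of $(e,Y)$.

\smallskip
{\em Case 3: $\{v,v'\}=e$.} Write the route as $x,p_{1},\ldots,p_{j},x'$ and put $P=\{p_{1},\ldots,p_{j}\}$. Here $j\geq 2$, as $Y$ contains no hub, and so $P$ contains no child of $e$. Take a shortest path $m=v_{0},\ldots,v_{k}$ in $Y$ from the set of children of $e$ to $P$.

Suppose $k\geq 2$. Then $v_{1}$ is the only neighbour of $m$ in $\{v_{0},\ldots,v_{k}\}\cup P$. It thus lies on induced paths of free nodes from $m$ to $p_{1}$ and from $m$ to $p_{j}$. By Lemma~\ref{lem.route}(b), it is adjacent to $x$ and $x'$, so it is a child of $e$ nearer to $P$. Hence $k=1$. Applying Lemma~\ref{lem.route}(b) to the two parts of the route that meet at $v_{1}$, we see that $m$ is adjacent to all nodes of the route.

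Since $x,m,p_{2}$ is a passage, the route together with $m$ is a trap, and so it is $S$. There are $2j+3$ adjacent pairs, $j+1$ triangles and one immorality. By (F2), $\cc$ vanishes on all other proper subsets of size at least two, and $\cc(S)=0$ by (\ref{eq.top}). Thus $\mu_{2}(\emptyset|S)=(2j+3)-2(j+2)=-1$, contrary to (\ref{R2}).
\end{proof}

\begin{lemma}\label{lem.two}
There are couples $e,f$, a link from $e$ ending in $f$, and a link from $f$ ending in $e$. The two couples and the two links cover $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.link}, there are couples $e_{1},\ldots,e_{p}$ and links $W_{i}$ from $e_{i}$ to nodes $t_{i+1}\in e_{i+1}$, with indices modulo $p$. Choose $p$ least; then $p\geq 2$. These couples and links form a trap, so they cover $S$. Assume $p\geq 3$.

Write $e_{i}=\{t_{i},y_{i}\}$. By the minimality of $p$, we have $t_{i}\notin e_{j}$ for $j\neq i$. Let $Z_{i}$ be the sequence of inner nodes of $W_{i}$. In a model of $S-t_{i}$, the sequence $t_{i+1},Z_{i+1},\ldots,t_{i-1},Z_{i-1}$ is a directed path. As $p\geq 3$, it follows that $Z_{1},\ldots,Z_{p}$ are pairwise disjoint.

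For $i\neq j$, let $X_{ij}$ be the union of $e_{l}$ and $W_{l}$ over $l=i,i+1,\ldots,j-1$. If $X_{ij}\neq S$, then $t_{i},Z_{i},\ldots,Z_{j-1},t_{j}$ is a directed path in a model of $X_{ij}$, and (F3) gives a descent from $e_{i}$ to $t_{j}$ along this path. If also $X_{ji}\neq S$, the two descents form a trap with $e_{i}\cup e_{j}$. Therefore
\begin{equation}
X_{ij}\neq S\neq X_{ji}\quad\Longrightarrow\quad\{y_{1},\ldots,y_{p}\}=\{y_{i},y_{j}\}.
\label{eq.side}
\end{equation}
If the $y_{l}$ were pairwise distinct, then $X_{12}$ would miss $y_{2}$ and $X_{21}$ would miss $y_{1}$, contrary to (\ref{eq.side}). So $y_{i}=y_{j}$ for some $i\neq j$.

Whenever $i\neq j$ and $y_{i}=y_{j}$, we have $X_{ij}\neq S$. For $i\neq j+1$, this set misses $t_{j+1}$. For $i=j+1$, the second node of $W_{j}$ is adjacent to $y_{j}=y_{j+1}$ and so differs from $t_{j+1}$; hence $Z_{j}$ is non-empty, and $X_{ij}$ misses it. By (\ref{eq.side}), all $y_{l}$ coincide. Consequently all $Z_{l}$ are non-empty and all $X_{ij}$ have models.

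Let $u_{i}$ be the last node of $Z_{i}$. Then $u_{i-1}$ has no neighbour in $Z_{i}+t_{i+1}$. Otherwise (F3), in a model of $X_{i-1,i+1}$, would give a link from $e_{i-1}$ to $t_{i+1}$, contrary to the minimality of $p$. Next, $t_{i}$ and $t_{i+1}$ are not adjacent. Otherwise $t_{i+1}\to t_{i}\leftarrow u_{i-1}$ in a model of $X_{i+1,i}$, contrary to (F1).

Let $a_{i}$ be the last neighbour of $t_{i}$ in $Z_{i}$, and consider the cycle
$$
\ldots,u_{i-1},\,t_{i},\,a_{i},\ldots,u_{i},\,t_{i+1},\ldots
$$
which follows $Z_{i}$ from $a_{i}$ to $u_{i}$. Any three consecutive nodes form an induced path. This path is a passage, since it is directed in a model of a suitable $X_{i-1,i+1}$. The cycle is thus a trap that misses $y_{1}$, a contradiction.
\end{proof}

\section{LP relaxation}

\begin{theorem}\label{thm.upper}
For every $n\geq 2$, the integer solutions of (\ref{R1})--(\ref{R4}) are exactly the characteristic imsets of acyclic directed graphs over $N$. In particular, $\rc(n)<n^{4}2^{n}/3$.
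\end{theorem}

\begin{proof}
By Lemma~\ref{lem.size}, it remains to refute the assumption of \S\,\ref{sec.minimal}. Take couples $e=\{x,x'\}$ and $f=\{z,z'\}$ from Lemma~\ref{lem.two}, with links
$$
W:\ x^{*},m,\ldots,z\qquad\mbox{and}\qquad W':\ z^{*},m',\ldots,x .
$$
Here $x^{*}\in e$, $z^{*}\in f$, $z\notin e$ and $x\notin f$. The coincidences $x'=z'$, $m=z$ and $m'=x$ are allowed. Put $K=e\cup f$. Then $Y=S\setminus K$ is the set of inner nodes of the two links.

Let $h$ be the last inner node of $W'$ and $h'$ the last inner node of $W$, whenever they exist. The links are induced paths. So $m$ is the only neighbour of $x^{*}$ on $W$, and $h$ is the only inner node of $W'$ adjacent to $x$. Thus the common neighbours of $e$ in $Y+z$ are $m$ and possibly $h$. Likewise, those of $f$ in $Y+x$ are $m'$ and possibly $h'$.

\smallskip
{\em Step 1. The set $Y$ cannot be a connected set containing a child of $e$, a child of $f$, and no hub of either.} Otherwise $\mu(\emptyset|Y)=\mu(e|Y)=\mu(f|Y)=1$ by Lemma~\ref{lem.root}, and (\ref{R3}) with $r=1$ gives $\mu(K|Y)\geq 1+\cc(K)$. But one of the links goes through $Y$, so (\ref{R4}) and Lemma~\ref{lem.root}(c) give $\mu(K|Y)\leq\cc(K)$.

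\smallskip
{\em Step 2. The only child of $e$ in $Y+z$ is $m$, the only child of $f$ in $Y+x$ is $m'$, and $m\neq m'$.} If $h$ were a child of $e$, then $K\cup W'$ would be a trap. So $Y$ would be the interior of $W'$, in which $h$ is the only neighbour of $x$ and $m'$ is the only neighbour of $z^{*}$. This contradicts Step~1. Symmetrically, $h'$ is not a child of $f$. If $m=m'$, this node would be an inner node of $W'$ adjacent to $x$. It would then be $h$, which we have just excluded.

\smallskip
{\em Step 3. Construction of a set $Q$ with $\mu_{2}(\emptyset|Q)=1$.} Put $a=h$ if $h$ exists and is a hub of $e$ adjacent to $m$, and $a=x$ otherwise. Put $b=h'$ if $h'$ exists and is a hub of $f$ adjacent to $m'$, and $b=z$ otherwise. Let $M$ be the segment of $W$ from $m$ to $b$, let $M'$ be the segment of $W'$ from $m'$ to $a$, and put $Q=M\cup M'$. Then $a$ is adjacent to $m$, and $b$ to $m'$. Since $M$ contains neither $x$ nor a hub of $e$, we have $a\notin M$; likewise $b\notin M'$. The sets $M-b$ and $M'-a$ consist of free nodes.

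We claim that these two sets are disjoint and that no edge joins them. Otherwise their union contains an induced path from $m$ to $m'$. Its second node is not a common neighbour of $e$, for it would then be $h=a$. So $m$ is the middle of a passage formed by this node and a node of $e$. The same holds for $m'$ and $f$. Hence the path forms a trap with $K$, and so it equals $Y$. It contains no hub of $e$, since otherwise its second node would be a common neighbour of $e$ by Lemma~\ref{lem.route}(b). Nor does it contain a hub of $f$. This contradicts Step~1.

Next, $a$ and $b$ are adjacent. This is clear if $m=b$ or $m'=a$. In the remaining case, suppose they are not. Shortest paths from $a$ to $b$ with inner nodes in $M-b$ and in $M'-a$, respectively, form a hole. By Lemma~\ref{lem.trap}, $a=x$, $b=z$, and there is an immorality $x,u,z$; by symmetry let $u\in M-b$. But $e\cup W$ misses $m'$, and $u\to z$ in its model, a contradiction.

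By Lemma~\ref{lem.route}(b), $a$ is adjacent to all of $M$, and $b$ to all of $M'$. The graph on $Q$ thus consists of two fans sharing the edge $\{a,b\}$. It has $2|Q|-3$ edges, $|Q|-2$ triangles and no larger complete set. Also, $Q$ contains no couple and misses $x'$. By (F2),
$$
\mu_{2}(\emptyset|Q)=(2|Q|-3)-2(|Q|-2)=1 .
$$

\smallskip
{\em Step 4. We have $\cc(T)=0$ whenever $K\subseteq T\subseteq S$.} Let first $T\neq S$. In a model of $T$, a node having all others as parents would lie in $Y$ and be a child of both $e$ and $f$. Step~2 excludes this. As for $T=S$, we know that $\cc(S)\geq 0$. If $|Y|\geq 2$, then $\tau\leq s-2$, and (\ref{eq.top}) gives $\cc(S)=0$. If $Y=\{u\}$, then one link is a passage with middle $u$ and set of ends $g\subset K$, and (\ref{R4}) gives $\cc(S)\leq\cc(g+u)+\cc(K)=0$. If $Y=\emptyset$, then (\ref{R3}) for the empty set gives $\cc(S)\leq\cc(e)+\cc(f)=0$.

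\smallskip
{\em Step 5. For $J\subseteq Q$ with $|J|\geq 2$, we have $\cc(e\cup J)=\delta(J=\{a,m\})$.} If $a=x$, then $e\cup\{a,m\}$ is an immorality and has value $1$. If $a=h$, this set does not contain the non-adjacent pair $f$, so it has a model. There $h\to m$, since $m\to h$ would make $h$ a child of $e$. Again the value is $1$.

Conversely, let $\cc(e\cup J)\neq 0$. By Step~4, $e\cup J$ is a proper subset of $S$. In its model some node has all the others as parents, and by Step~2 this node is $m$. Let $i\in J-m$. If $i$ is free, then by (F1) it is a common neighbour of $e$ adjacent to $m$, so $i=h=a$. If $i$ is not free and $i\neq a$, then $i=z$. In that case $W$ is the passage $x^{*},m,z$, contrary to $x^{*}\to m\leftarrow z$. Hence $J=\{a,m\}$.

\smallskip
Step~5 gives $\mu_{2}(e|Q)=1$, and symmetrically $\mu_{2}(f|Q)=1$. Step~4 gives $\mu_{2}(K|Q)=\cc(K)=0$. With Step~3, the inequality (\ref{R3}) for $r=2$ now reads $2\leq 1$. This contradiction completes the proof.
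\end{proof}

Adding valid inequalities to an LP relaxation gives an LP relaxation. So Theorem~\ref{thm.upper} implies the result of \cite{SH11} on the full system of specific and cluster inequalities.

\section{Lower bound}

\subsection{Zero-one vectors that are hard to cut off}

Fix distinct nodes $a,b\in N$ and put $N_{0}=N\setminus\{a,b\}$. A {\em frame\/} consists of a path $\Pi$ from $a$ to $b$, with set of inner nodes $P\subseteq N_{0}$, and a partition of $N_{0}\setminus P$ into possibly empty sets $L,R,I$. A {\em configuration\/} is a frame together with two-element sets $e\subseteq L$ and $f\subseteq R$. Put
$$
\vv(i|B)=\sum_{\emptyset\neq J\subseteq B}\delta_{J+i},\qquad
\kk(L,e)=\sum_{T\subseteq L,\ |T|\geq 2,\ e\not\subseteq T}\delta_{T}.
$$
Then $\cc_{G}=\sum_{i}\vv(i|\pa_{G}(i))$ for every acyclic directed graph $G$.

Order $L$ so that the last node lies in $e$, and draw all forward arrows except the one within $e$. The resulting graph has characteristic imset $\kk(L,e)$. The ordering may begin with any prescribed node, or with any prescribed pair other than $e$. We call any graph obtained in this way a {\em block\/} on $L$. Blocks on $R$ are defined likewise, using $f$.

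To a configuration we assign the zero-one vector
$$
\hh=\kk(L,e)+\vv(a|e)+\kk(R,f)+\vv(b|f)+\sum_{\{i,j\}\ \mathrm{edge\ of}\ \Pi}\delta_{\{i,j\}}.
$$
It is not a characteristic imset. In a graph with this imset, $e$ would form an immorality at $a$ and $f$ would form one at $b$, and there would be no other immoralities. The path $\Pi$ would then be directed both away from $a$ and away from $b$.

Two configurations {\em conflict\/} if the sum of their vectors is a sum of two characteristic imsets. An inequality valid for all characteristic imsets cannot be violated by both vectors of a conflicting pair.

\begin{lemma}\label{lem.conflict}
Two configurations, the second one marked by primes, conflict in each of the following cases.
\begin{itemize}
\item[(a)] They have the same frame, and $(e,f)\neq(e',f')$.
\item[(b)] Neither of $P,P'$ contains the other.
\item[(c)] $P\subset P'$, and some node of $P$ lies on $\Pi'$ between two nodes of $P'\cap I$.
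\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry, let $e\neq e'$. Exchange the terms $\vv(a|e)$ and $\vv(a|e')$ between $\hh$ and $\hh'$. To realize the vector obtained from $\hh$, take a block on $R$, draw arrows from $f$ to $b$, and direct $\Pi$ from $b$ to $a$. Then take a block on $L$ that begins with $e'$, and draw arrows from $a$ to both nodes of $e'$. These last two arrows add exactly $\vv(a|e')$. The other vector is realized in the same way.

\smallskip
(b) Call $(L\cup I)+a$ and $R+b$ the two {\em sides\/} of the first configuration. The path $\Pi'$ has a segment $\sigma'$ with ends on opposite sides and all inner nodes in $P$. Since $P'\not\subseteq P$, this segment is not all of $\Pi'$, so one of its ends $u$ lies in $P'\setminus P$. Direct $\sigma'$ towards $u$, and direct the remaining parts of $\Pi'$ away from $a$ and from $b$, respectively. Call the last arrow of $\sigma'$ {\em special}. No arrow enters $a$ or $b$, and exactly one non-special arrow enters each node of $P'$. Direct $\Pi$ in the same manner, using the sides of the second configuration.

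Let $F$ consist of the special arrow of $\Pi'$, the arrows of $\Pi'$ entering $P\cap P'$, and the non-special arrows of $\Pi$ entering $P\setminus P'$. Define $F'$ symmetrically. Every arrow of the two paths is used exactly once.

Let $G$ consist of blocks on $L$ and $R$, the arrows from $e$ to $a$ and from $f$ to $b$, and the arrows in $F$. If $u$ lies in $L$ or $R$, we let its block begin with $u$. Define $G'$ symmetrically. Each arrow of $F$ enters a node with no other parent in $G$, and likewise for $F'$. Hence $\cc_{G}+\cc_{G'}=\hh+\hh'$, provided that both graphs are acyclic.

Follow parents in $G$ from a node of $P$. We move backwards along $\Pi$ while in $P\setminus P'$. Once in $P\cap P'$, we move backwards along $\Pi'$ until we leave $P$. So no directed cycle lies within $P$, and clearly none lies within a side. Any other directed cycle would enter a side from outside, and the only arrow that does so is the special arrow of $\Pi'$. Traced backwards, the cycle would contain all of $\sigma'$. It would thus visit the side opposite to $u$, which no arrow enters. So $G$ is acyclic, and by symmetry so is $G'$.

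\smallskip
(c) Let $u_{1},u_{2}\in P'\cap I$ be such nodes, and let $D$ be the part of $\Pi'$ strictly between them. Let $t$ be the first node of $\Pi$ lying in $D$, and $t^{-}$ its predecessor on $\Pi$. Move the edge $\{t^{-},t\}$ from $\hh$ to $\hh'$. Move the two edges of $\Pi'$ joining $D$ to $u_{1}$ and $u_{2}$ from $\hh'$ to $\hh$.

To realize the new vectors, take the respective blocks and the arrows from the distinguished pairs to $a$ and $b$. For the first vector, direct the two pieces of $\Pi$ away from $a$ and $b$. Direct the two new edges into $u_{1}$ and $u_{2}$, which have no other neighbours. For the second vector, direct the two outer pieces of $\Pi'$ away from $a$ and $b$. One of them contains $t^{-}$. Draw $t^{-}\to t$ and direct $D$ away from $t$. Both graphs are acyclic and have the required imsets.
\end{proof}

\subsection{Counting}

\begin{theorem}\label{thm.lower}
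Let $n\geq 13$. Suppose the zero-one solutions of a system of $M$ linear inequalities with real coefficients are exactly the characteristic imsets over $N$. Then $M\geq 2^{-24}\,n^{4}2^{n}$.
\end{theorem}

\begin{proof}
Say that an inequality {\em hits\/} a frame if it is violated by the vector of some configuration with that frame. By Lemma~\ref{lem.conflict}(a), every frame is hit by at least $\binom{|L|}{2}\binom{|R|}{2}$ inequalities of the system.

For each $P\subseteq N_{0}$ with $|P|\geq 4$, independently choose a random frame with inner nodes $P$. The order of $P$ along the path is uniform. Each node of $N_{0}\setminus P$ is put independently into $L$, $R$ or $I$, with probabilities $\frac14,\frac14,\frac12$. Fix one inequality of the system, and let $\rho(P)$ be the probability that it hits the frame chosen for $P$. We claim that
\begin{equation}
\sum_{P}\rho(P)<33 .
\label{eq.rho}
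\end{equation}

By Lemma~\ref{lem.conflict}(b), the sets with $\rho(P)>0$ form a chain. Let $P\subset P'$ be two of them, and put $q=|P|$ and $d=|P'\setminus P|$. With $I$ taken from the frame for $P$, the number $j=|P'\cap I|$ is binomial with parameters $d$ and $\frac12$. Condition on $I$. For $j\geq 1$, the probability that no node of $P$ lies on $\Pi'$ between two nodes of $P'\cap I$ is
$$
\frac{q+1}{\binom{q+j}{j}}\leq\frac{5}{\binom{j+4}{4}},
$$
because the left side does not increase with $q$ and $q\geq 4$. The right side also bounds the probability when $j=0$. By Lemma~\ref{lem.conflict}(c), this event occurs whenever both frames are hit. Hence
\begin{align*}
\rho(P)\,\rho(P')&\leq\sum_{j=0}^{d}2^{-d}\binom{d}{j}\frac{5}{\binom{j+4}{4}}
=\frac{5\cdot 2^{-d}}{\binom{d+4}{4}}\sum_{j=0}^{d}\binom{d+4}{j+4}\\
&\leq\frac{80}{\binom{d+4}{4}}\leq\left(\frac{44}{(d+1)(d+4)}\right)^{2}.
\end{align*}
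Let $P_{0}$ maximize $\rho$, so that $\rho(P)^{2}\leq\rho(P)\rho(P_{0})$ for all $P$. For each $d\geq 1$, at most two members of the chain differ from $P_{0}$ in exactly $d$ nodes. Therefore
$$
\sum_{P}\rho(P)\leq 1+2\sum_{d\geq 1}\frac{44}{(d+1)(d+4)}=1+88\cdot\frac{13}{36}<33,
$$
which is (\ref{eq.rho}).

Now sum (\ref{eq.rho}) over all $M$ inequalities:
$$
33\,M\geq\sum_{P}\mathbb{E}\left[\binom{|L|}{2}\binom{|R|}{2}\right]
\geq\binom{n-2}{2}\binom{n-4}{2}\cdot 2^{n-7}\cdot 4^{-4}.
$$
For the second inequality, first choose disjoint pairs $e,f\subseteq N_{0}$. Since $n-6\geq 7$, at least $2^{n-7}$ sets $P$ of size at least four avoid both. For each of them, $e\subseteq L$ and $f\subseteq R$ hold with probability $4^{-4}$. Finally, $(n-2)(n-3)(n-4)(n-5)\geq 0.27\,n^{4}$ for $n\geq 13$, and $0.27/33>2^{-7}$. This gives the stated bound.
\end{proof}

\begin{corollary}\label{cor.main}
For $n\geq 13$,
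$$
2^{-24}\,n^{4}2^{n}\ \leq\ \rc(n)\ <\ \tfrac13\,n^{4}2^{n}.
$$
The same bounds hold for LP relaxations of the standard imset polytope, if the equations of its affine hull are not counted.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm.upper} and~\ref{thm.lower}. Standard imsets correspond to characteristic imsets under an affine bijection of the affine hulls which preserves lattice points in both directions \cite{HLS10,SH11}.
\end{proof}

\section*{Conclusions}

Corollary~\ref{cor.main} answers the question from \cite{SH11} about smaller LP relaxations, up to a constant factor. In terms of the dimension $d=2^{n}-n-1$, the optimal size is $\Theta(d\log^{4}d)$, and this order is attained by a subsystem of the inequalities given there. The formulation of Jaakkola et al.\ \cite{Jaa10}, in which one structure may have many codes, has $\Theta(n2^{n})$ inequalities. So the best formulation in characteristic imsets alone is larger by a factor of order $n^{3}$.

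The constants in our two bounds are far apart, and we have not optimized them. We do not know whether $\rc(n)/(n^{4}2^{n})$ converges. Our results concern lattice points only; how much weaker the reduced system is than the full one on fractional points remains to be studied.

\end{document}
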